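# Infinitely many Lefschetz fibrations on the four-ball with the same boundary

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. Positive factorizations and Hopf plumbings
3. A knot with infinitely many systems of vanishing cycles
4. The monodromy groups
5. Other pages and other Stein surfaces
6. Linking numbers and hyperbolicity. Proof of Theorem 2

## 1. Introduction

The monodromy of a fibered link in $S^3$ is a mapping class $\varphi$ of its fiber surface. Each way of writing $\varphi$ as a product of right Dehn twists along homologically nontrivial curves extends the open book of the link to a Lefschetz fibration over the disk, which has these curves as vanishing cycles. The total space is a Stein filling of $S^3$ [L-P], [A-O], hence a four-ball [E]. For the link of a plane curve singularity, any morsification provides such an extension, and the result does not depend on the morsification. We ask whether a fibered link has at most one extension. The answer is no.

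*For every $g\ge4$ there is a hyperbolic fibered knot of genus $g$ in $S^3$ whose open book bounds infinitely many pairwise non-isomorphic Lefschetz fibrations on the four-ball. Each of them presents the fiber surface as a plumbing of positive Hopf bands, and their monodromy groups are pairwise non-conjugate.*

For an open book with planar pages, Wendl [We] proved that every Stein filling comes from a factorization of the monodromy. Lisi, Van Horn-Morris and Wendl [L-V-W] refined this to a bijection between deformation classes of fillings and of fibrations. In higher genus a filling need not come from a factorization [Wa], [B-E-V]. Our examples show that the correspondence can also be infinite-to-one, already for the simplest filling.

Inequivalent factorizations of one mapping class are usually told apart by the topology of the total spaces, as in [Au], [B-V], [B]. For the sphere this is impossible, and we know of no earlier open book of $S^3$ with even two non-isomorphic extensions. On closed four-manifolds, finite families of non-isomorphic fibrations go back to Park and Yun [P-Y], and infinite families on blown-up ruled surfaces are due to Lee and Serván [L-S].

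The known results on monodromy groups suggested uniqueness. Portilla Cuadrado and Salter [P-S] showed that the monodromy group of a plane curve singularity of genus at least $5$, not of type $A$ or $D$, is the stabilizer of a framing. Ferretti [F] proved the same for prime positive braid knots, apart from type $A$ and finitely many cases, and deduced that the group is an invariant of the knot. In the introduction of [F] he states the expectation that similar results hold for knots bounding arbitrary positive Hopf plumbings. We shall see that neither the description of the group nor its invariance extends to that class.

The knots are constructed in section 3 and the fibrations are distinguished in section 4. In section 5 we obtain links of genus $3$. We also show there that every Stein domain of complex dimension two carries, in every large genus, infinitely many fibrations with a common boundary open book. This is the analogue for Stein domains of Problem 4.98 of [K3] on Lefschetz pencils, which itself is not settled here. Hyperbolicity is proved in section 6.

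Two ideas are taken from earlier work. The first is to conjugate part of a hyperelliptic factorization by powers of a Torelli element, and to detect the power with the Johnson homomorphism. This is the method of Lee and Serván [L-S]. The second is that a twice-holed torus has infinitely many hyperelliptic structures relative to its boundary. Chang, Haiden and Schroll [C-H-S] used this to show that mutations need not act transitively on full exceptional sequences. What we add is a word of only four twists on which the conjugation can be performed, and which is an iterated Hopf plumbing both before and after it.

## 2. Positive factorizations and Hopf plumbings

Let $F$ be a compact connected oriented surface with nonempty boundary, and let $\mathrm{Mod}(F)$ be its mapping class group relative to the boundary. Curves are considered up to isotopy, mapping classes are composed as maps, and $t_c$ is the right Dehn twist along $c$.

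A *positive factorization* of $\varphi\in\mathrm{Mod}(F)$ is a sequence $(e_1,\dots,e_\mu)$ of homologically nontrivial simple closed curves with $t_{e_1}\cdots t_{e_\mu}=\varphi$. It defines a Lefschetz fibration over the disk with boundary open book $(F,\varphi)$. Isomorphisms of fibrations are required to preserve the orientations of total space and base. Two fibrations are isomorphic exactly when their factorizations are related by Hurwitz moves $(e,e')\mapsto(t_e(e'),e)$, their inverses, and an orientation preserving diffeomorphism of $F$ (see [G-S, §8.2]).

The *monodromy group* is the subgroup of $\mathrm{Mod}(F)$ generated by the $t_{e_i}$. Hurwitz moves do not change it, so isomorphic fibrations have conjugate monodromy groups.

We call the factorization a *plumbing* if there are subsurfaces
$$E_0\subset E_1\subset\dots\subset E_\mu=F$$
such that $E_0$ is a disk, $E_i$ is obtained from $E_{i-1}$ by attaching a $1$-handle, and $e_i$ lies in $E_i$ and crosses the cocore of this handle once. This property is preserved by diffeomorphisms of $F$. The $2$-handles attached along $e_\mu,\dots,e_1$ then cancel the $1$-handles in turn, so the total space is the four-ball. The boundary open book is that of a fibered link in $S^3$, whose fiber surface is obtained from a disk by plumbing positive Hopf bands with cores $e_1,\dots,e_\mu$ [S].

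Our surfaces are the following. For $l\ge7$, let $F_l$ be the double cover of a disk branched over $l+1$ points on a line. The segments between consecutive points lift to a chain of curves $c_1,\dots,c_l$: consecutive curves meet once and the others are disjoint. Their classes, oriented arbitrarily, form a basis of $H_1(F_l;\mathbb Z)$. The surface $F_{2g}$ has genus $g$ and connected boundary, while $F_7$ has genus $3$ and two boundary components.

Put $t_i=t_{c_i}$. Lifting defines a homomorphism $\sigma_i\mapsto t_i$ from the braid group on $l+1$ strands to $\mathrm{Mod}(F_l)$, whose image we denote by $\mathcal B$. We use the braid relations, the identity
$$t_i(c_{i+1})=t_{i+1}^{-1}(c_i),\tag{1}$$
and the chain relation [F-M, §4.4]. The latter says that for a chain of odd length $p$, the $(p+1)$-st power of the product of its twists, taken in order, is the product of the twists along the two boundary curves of a regular neighborhood of the chain.

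Finally, there are subsurfaces $S_{l+1}\subset S_l\subset\dots\subset S_1=F_l$, where $S_{l+1}$ is a disk and $S_i$ is a regular neighborhood of $c_i\cup\dots\cup c_l$. The surface $S_i$ is obtained from $S_{i+1}$ by attaching a $1$-handle, whose cocore is crossed once by $c_i$.

## 3. A knot with infinitely many systems of vanishing cycles

On $F_l$ we define
$$\rho=(t_3t_2t_1)(t_5t_6t_7),\qquad d_j=\rho^j(c_4)\quad(0\le j\le3),$$
and
$$w=t_{d_0}t_{d_1}t_{d_2}t_{d_3}=(t_4\rho)^4\rho^{-4}.\tag{2}$$

We first identify $\Delta:=(t_4\rho)^4$. The braid $\sigma_4\sigma_3\sigma_2\sigma_1\sigma_5\sigma_6\sigma_7$ contains each of $\sigma_1,\dots,\sigma_7$ once, so it permutes the first eight strands in an $8$-cycle. It is invariant under $\sigma_i\mapsto\sigma_{8-i}$, so this cycle commutes with the reversal $i\mapsto9-i$. The centralizer of an $8$-cycle in the symmetric group on eight letters consists of its powers. Hence the reversal is the fourth power of the cycle.

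The fourth power of our braid is therefore a positive braid with $28=\binom82$ crossings which reverses eight strands. Any two of them cross exactly once, so it is the half twist on these strands [E-M]. The half twist conjugates $\sigma_i$ to $\sigma_{8-i}$, and its square is the full twist. Consequently
$$\Delta(c_i)=c_{8-i}\quad(1\le i\le7),\qquad \Delta^2=(t_1\cdots t_7)^8.\tag{3}$$

Let $a,b$ be the boundary curves of a regular neighborhood of $c_5\cup c_6\cup c_7$. By (3), the curves $a'=\Delta(a)$ and $b'=\Delta(b)$ bound a regular neighborhood of $c_1\cup c_2\cup c_3$. The two neighborhoods are disjoint twice-holed tori. Put
$$\psi=t_at_b^{-1},\qquad \psi'=t_{a'}t_{b'}^{-1},\qquad \beta=\psi\psi'=\psi'\psi.$$
The classes $\psi$ and $\psi'$ are bounding pair maps, so $\beta$ acts trivially on $H_1(F_l;\mathbb Z)$.

**Lemma 1.** *The mapping class $\beta$ commutes with $w$.*

**Proof.** By (3) and the chain relation, $\Delta^2$ is a product of twists along the boundary of a neighborhood of $c_1\cup\dots\cup c_7$. It therefore fixes $a$ and $b$, so $\Delta(a')=a$ and $\Delta(b')=b$. Thus conjugation by $\Delta$ exchanges $\psi$ and $\psi'$, and $\Delta$ commutes with $\beta$. The curves $a,b,a',b'$ are disjoint from $c_1,c_2,c_3,c_5,c_6,c_7$, so $\rho$ commutes with $\beta$ as well. By (2), $w=\Delta\rho^{-4}$. $\square$

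For $n\ge0$ consider the system of curves
$$\Phi_n=\big(c_l,c_{l-1},\dots,c_5,\ \beta^n(d_0),\beta^n(d_1),\beta^n(d_2),\beta^n(d_3)\big).$$

**Theorem 1.** *Let $l\ge7$. All the systems $\Phi_n$ are positive factorizations of the same mapping class*
$$\varphi_l=t_lt_{l-1}\cdots t_5\,w,$$
*and each of them is a plumbing.*

**Proof.** The product of the twists of $\Phi_n$ is $t_l\cdots t_5\,\beta^nw\beta^{-n}$, which equals $\varphi_l$ by Lemma 1.

The class $\psi'$ fixes $c_5,\dots,c_l$. So $\psi'^{-n}$ carries $\Phi_n$ to
$$\big(c_l,\dots,c_5,\ \psi^n(d_0),\psi^n(d_1),\psi^n(d_2),\psi^n(d_3)\big).$$
We show that this system is a plumbing for the subsurfaces $S_{l+1}\subset\dots\subset S_1$. Only the last four curves need attention.

Put $\lambda=t_3t_2t_1$. Since $t_1$ and $t_2$ fix $c_4$, the braid relations and (1) give
$$\begin{aligned}
\lambda(c_4)&=t_3(c_4)=t_4^{-1}(c_3),\\
\lambda^2(c_4)&=t_3t_2t_3(c_4)=t_2t_3(c_4)=t_4^{-1}t_3^{-1}(c_2),\\
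\lambda^3(c_4)&=t_3t_1t_2t_1t_3(c_4)=t_1t_2t_3(c_4)=t_4^{-1}t_3^{-1}t_2^{-1}(c_1).
\end{aligned}$$
As $\rho^j=(t_5t_6t_7)^j\lambda^j$, we obtain $\psi^n(d_j)=h_j(c_{4-j})$ with
$$h_j=\psi^n\,(t_5t_6t_7)^j\,\big(t_4^{-1}\cdots t_{5-j}^{-1}\big),$$
where the last product is empty for $j=0$. The class $h_j$ is supported in $S_{5-j}$. Hence it is the identity on the handle by which $S_{4-j}$ is obtained from $S_{5-j}$. So $h_j(c_{4-j})$ lies in $S_{4-j}$ and crosses the cocore of that handle once. $\square$

For $g\ge4$, let $K_g\subset S^3$ be the binding of the open book $(F_{2g},\varphi_{2g})$. It is a fibered knot of genus $g$. Its fiber surface is obtained from that of the torus knot $T(2,2g-3)$ by plumbing four positive Hopf bands.

**Theorem 2.** *The knot $K_g$ is hyperbolic for every $g\ge4$.*

We postpone the proof to section 6.

**Remark.** The following description, which is not used in the proofs, explains Lemma 1. Let $\Sigma$ be the twice-holed torus $y^2=P(x)$, where $P$ is a quartic with four distinct real roots. The function $x+z^2$ on $\Sigma\times\mathbb C$ has four real Morse points. Its fiber $y^2=P(t-z^2)$ is $F_7$, and its vanishing cycles can be taken to be $d_0,\dots,d_3$. The total monodromy depends only on the values of $x$ near $\partial\Sigma$, whereas the vanishing cycles depend on the double cover $x$ itself. Composing $x$ with opposite twists along the two boundary curves of $\Sigma$ has the effect of $\beta$. This is the phenomenon of [C-H-S], one dimension higher. After capping off $F_7$, formula (2) becomes a factorization of an involution of the kind found by Korkmaz [K] in odd genus.

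## 4. The monodromy groups

In this section $F=F_{2g}$ with $g\ge4$, and $H=H_1(F;\mathbb Z)$. We write $c_i$ also for the homology class of $c_i$, and $T_i$ for the action of $t_i$ on $H$ and on $\Lambda^3H$. Let $\mathcal I\subset\mathrm{Mod}(F)$ be the kernel of the action on $H$.

We need the following properties of the Johnson homomorphism $\tau:\mathcal I\to\Lambda^3H$ (see [J], and also [F-M, §6.6]).

(i) For $f\in\mathrm{Mod}(F)$ and $u\in\mathcal I$ one has $\tau(fuf^{-1})=f_*\tau(u)$.

(ii) If the nonseparating curves $a,b$ bound a twice-holed torus, and $x,y$ are curves in it which meet once, then $\tau(t_at_b^{-1})=\pm\,x\wedge y\wedge a$.

(iii) An element $u\in\mathcal I$ preserves the homotopy class of every framing of $F$ if $\tau(u)$ is in the kernel of the contraction
$$x\wedge y\wedge z\mapsto(x\cdot y)z+(y\cdot z)x+(z\cdot x)y.$$

In homology we have $a=\pm c_5\pm c_7$ and $a'=\pm c_1\pm c_3$. So (ii) gives
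$$\tau(\beta)=\pm\,c_5\wedge c_6\wedge c_7\ \pm\ c_1\wedge c_2\wedge c_3.\tag{4}$$
The signs will not matter.

For a subgroup $G\subset\mathrm{Mod}(F)$ put $M(G)=\tau(G\cap\mathcal I)$. Let $\nu(G)$ be the largest integer $N$ with $M(G)\subset N\Lambda^3H$, and let $\nu(G)=0$ if $M(G)=0$. By (i), the number $\nu(G)$ depends only on the conjugacy class of $G$.

**Lemma 2.** *Let $P$ and $Q$ be subsets of $\mathcal B$, and let $\Gamma_n$ be the group generated by $P$ and $\beta^nQ\beta^{-n}$. Then $M(\Gamma_n)=n\,M(\Gamma_1)$ for all $n\ge0$.*

**Proof.** Let $\iota=(t_1\cdots t_{2g})^{2g+1}$ be the lift of the full twist. It is central in $\mathcal B$. It is freely isotopic to the covering involution, so it acts by $-1$ on $H$ and on $\Lambda^3H$. For every $f\in\mathrm{Mod}(F)$ we may therefore define
$$\kappa(f)=\tau(f\iota f^{-1}\iota^{-1}).$$
Property (i) gives
$$\kappa(fh)=\kappa(f)+f_*\kappa(h),\qquad \kappa|_{\mathcal I}=2\tau,\qquad \kappa|_{\mathcal B}=0.$$
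It follows that for $s\in\mathcal B$
$$\kappa(\beta^ns\beta^{-n})=2n\,(1-s_*)\,\tau(\beta).\tag{5}$$

Let $L$ be the free group on the disjoint union of $P$ and $Q$. Let $p_n:L\to\Gamma_n$ send $s\in P$ to $s$ and $s\in Q$ to $\beta^ns\beta^{-n}$. Since $\beta\in\mathcal I$, the resulting action of $L$ on $H$ does not depend on $n$. If $L_0$ is its kernel, then $\Gamma_n\cap\mathcal I=p_n(L_0)$.

The maps $\kappa\circ p_n$ and $n\,(\kappa\circ p_1)$ are crossed homomorphisms $L\to\Lambda^3H$ for the same action. They vanish on $P$ and agree on $Q$ by (5), so they are equal. Restricting to $L_0$ and dividing by $2$, we get $\tau\circ p_n=n\,(\tau\circ p_1)$ on $L_0$. $\square$

Let $G_n$ be the monodromy group of $\Phi_n$.

**Theorem 3.** *For all $g\ge4$ and $n\ge0$ one has $\nu(G_n)=n$. Hence the groups $G_n$ are pairwise non-conjugate, and the $\Phi_n$ define pairwise non-isomorphic Lefschetz fibrations on the four-ball, all bounded by the open book of $K_g$.*

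**Proof.** The twists $t_{d_j}=\rho^jt_4\rho^{-j}$ lie in $\mathcal B$, so Lemma 2 gives $M(G_n)=nM(G_1)$. It remains to find a primitive vector of $\Lambda^3H$ in $M(G_1)$.

The group $G_1$ contains $t_8$, and it contains $x=\beta t_4\beta^{-1}$ because $d_0=c_4$. Since $T_4$ and $T_8$ commute, the commutator
$$u=x\,t_8\,x^{-1}t_8^{-1}$$
lies in $G_1\cap\mathcal I$. The product rule for $\kappa$, together with $\kappa(t_8)=0$, gives $\kappa(u)=(1-T_8)\kappa(x)$. By (5),
$$\tau(u)=(1-T_4)(1-T_8)\,\tau(\beta).$$

The map $T_8$ fixes $c_1,\dots,c_6$ and sends $c_7$ to $c_7\pm c_8$. So (4) yields
$$(1-T_8)\tau(\beta)=\pm\,c_5\wedge c_6\wedge c_8.$$
The map $T_4$ fixes $c_6$ and $c_8$ and sends $c_5$ to $c_5\pm c_4$. Thus
$$\tau(u)=\pm\,c_4\wedge c_6\wedge c_8.\tag{6}$$
This vector is primitive, since $c_1,\dots,c_{2g}$ is a basis of $H$. Hence $\nu(G_n)=n$.

As $\partial F$ is connected, every orientation preserving diffeomorphism of $F$ is isotopic to one which fixes the boundary pointwise. So no such diffeomorphism conjugates $G_n$ to $G_{n'}$ for $n\ne n'$. $\square$

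**Corollary.** *The group generated by the twists along the cores of a positive Hopf plumbing is not an invariant of the boundary knot. For $n\ge2$, the group $G_n$ is neither the stabilizer of a framing nor conjugate to a subgroup of $\mathcal B$.*

**Proof.** The first assertion follows from Theorems 1 and 3. The classes $c_4,c_6,c_8$ are pairwise orthogonal. By (6) and (iii), the element $u$ lies in the stabilizer of every framing, so such a stabilizer has $\nu=1$. Since $\kappa$ vanishes on $\mathcal B$, a subgroup of $\mathcal B$ has $\nu=0$. $\square$

**Remark.** Corresponding curves of the systems $\Phi_n$ are homologous. So the fibrations have the same matrix of algebraic intersection numbers of vanishing cycles, and the same homological monodromy group.

## 5. Other pages and other Stein surfaces

If the binding is allowed to have several components, the genus can be lowered by one.

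**Theorem 4.** *Let $g\ge4$ and $r\ge1$, or $g=3$ and $r\ge3$. There is an open book of $S^3$, with page of genus $g$ and $r$ boundary components, whose monodromy has infinitely many positive factorizations which are plumbings and have pairwise non-conjugate monodromy groups.*

**Proof.** We use the following operation. Remove from the page a small open disk inside a boundary collar which is disjoint from the given curves, and join the new hole to the old boundary by an arc $\alpha$ in the collar. The new page is a copy of the old one with a $1$-handle attached, whose cocore is $\alpha$. Appending to a plumbing any simple closed curve which crosses $\alpha$ once gives again a plumbing. The circle around the hole is one such curve.

For $g\ge4$, start from the systems $\Phi_n$ on $F_{2g}$, and perform this operation $r-1$ times with the circle around the hole. Filling the holes defines a homomorphism to $\mathrm{Mod}(F_{2g})$. It maps the $n$-th monodromy group onto $G_n$, which has $\nu=n$.

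For $g=3$, start from the systems $\Phi_n$ on $F_7$. Make a first hole, and append a band sum $e$ of $c_4$ with the circle around the hole, the band being disjoint from $\alpha$. The same curve $e$ is used for all $n$. Then make $r-3$ further holes as before. Filling all the new holes and including $F_7$ in $F_8$ defines a homomorphism to $\mathrm{Mod}(F_8)$, which sends $t_e$ to $t_4$. The image of the $n$-th monodromy group is the group $\Gamma_n$ of Lemma 2 for
$$P=\{t_4,t_5,t_6,t_7\},\qquad Q=\{t_{d_0},t_{d_1},t_{d_2},t_{d_3}\}.$$
The group $\Gamma_1\cap\mathcal I$ contains $\beta t_4\beta^{-1}t_4^{-1}$. By (i) and (4), its image under $\tau$ is the primitive vector
$$(1-T_4)\tau(\beta)=\pm\,c_4\wedge c_6\wedge c_7\ \pm\ c_1\wedge c_2\wedge c_4.$$
So again $\nu(\Gamma_n)=n$.

In both cases the products of the factorizations do not depend on $n$. A diffeomorphism of the page which preserves the orientation and each boundary component cannot conjugate two of the monodromy groups with different indices. Hence each conjugacy class under all orientation preserving diffeomorphisms contains at most $r!$ of them. $\square$

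**Theorem 5.** *Let $X$ be a compact connected Stein domain of complex dimension two. For every sufficiently large $g$, the domain $X$ carries, up to Stein deformation, infinitely many pairwise non-isomorphic Lefschetz fibrations over the disk with fibers of genus $g$, all inducing the same open book with connected binding.*

**Proof.** Up to deformation, $X$ is the total space of a positive factorization $R$ on a surface $E$ [L-P], [A-O], [G-P]. Plumbing a positive Hopf band adds a cancelling pair of Weinstein handles, and so does not change the deformation class. We may thus assume that $\partial E$ is connected. Let $h$ be the genus of $E$, and let $G$ be the monodromy group of $R$.

For $g\ge h+4$, form the boundary connected sum of $E$ and $F=F_{2(g-h)}$, and consider on it the factorizations $(R,\Phi_n)$ with $n\ge1$. They have the same product. By Theorem 1 each arises from $R$ by plumbing positive Hopf bands, so each has total space $X$.

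The monodromy group is $G\times G_n$, and it respects the splitting $H'=H_1(E;\mathbb Z)\oplus H$ of the homology of the page. Its intersection with the Torelli group is therefore the product of the corresponding intersections for the two factors. The Johnson homomorphism is natural for the inclusions of $E$ and $F$, so
$$M(G\times G_n)=M(G)\oplus nM(G_1)\ \subset\ \Lambda^3H_1(E;\mathbb Z)\oplus\Lambda^3H.$$
The group on the right is a direct summand of $\Lambda^3H'$. Hence the torsion subgroup of $\Lambda^3H'/M(G\times G_n)$ has order $Cn^k$, where $C\ge1$ does not depend on $n$ and $k=\operatorname{rank}M(G_1)\ge1$. By (i), this order is a conjugacy invariant. $\square$

The cases of genus $1$ and $2$ remain open, as does the case of algebraic links.

**Problem.** Can an open book of $S^3$ of genus $1$ or $2$ bound two non-isomorphic Lefschetz fibrations on the four-ball? Does every positive factorization of the monodromy of a plane curve singularity come from a morsification?

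## 6. Linking numbers and hyperbolicity. Proof of Theorem 2

Put $m=2g+1\ge9$. By section 3, the monodromy $\varphi_{2g}$ is the lift of the $m$-strand braid
$$\gamma=\sigma_{m-1}\sigma_{m-2}\cdots\sigma_5\cdot\delta.$$
Here $\delta$ is the positive half twist on the positions $1,\dots,8$, followed by negative full twists on the positions $1,\dots,4$ and on the positions $5,\dots,8$. We read braid words from left to right; the direction of reading does not affect the Nielsen–Thurston type.

The permutation of $\gamma$ is the $m$-cycle
$$m\to4\to5\to3\to6\to2\to7\to1\to8\to9\to\dots\to m.$$
Label the strands $0,1,\dots,m-1$ in the order in which their starting positions occur in this cycle, beginning with position $m$. The permutation then adds $1$ to the labels modulo $m$.

In $\sigma_{m-1}\cdots\sigma_5$, the strand labelled $0$ crosses each of the strands labelled $2,4,6$ and $8,9,\dots,m-1$ once, positively. After this the positions $1,\dots,8$ are occupied by the labels
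$$7,5,3,1,\ 0,2,4,6.$$
So in $\delta$, two of the labels $0,\dots,7$ have signed crossing number $+1$ if their parities differ, and $1-2=-1$ if their parities agree.

For $1\le s\le m-1$, let $x(s)$ be the signed number of crossings of $\gamma$ between labels $p<p'$ with $p'-p=s$. The count above gives
$$\big(x(1),\dots,x(7)\big)=(7,-5,5,-3,3,-1,1),\qquad x(s)=1\quad(s\ge8).$$

Now consider the pure braid $\gamma^m$ and two of its strands, starting with labels $p$ and $p+s$. Since $m$ is odd, in the $m$ copies of $\gamma$ these two strands occupy every unordered pair of labels with difference $\pm s$ modulo $m$ exactly once. Twice their linking number is therefore
$$\ell(s)=x(s)+x(m-s).$$
For $2\le s\le m-2$, one of the numbers $s$ and $m-s$ is even, and the other is odd and at least $3$. We conclude that
$$\ell(1)=8,\qquad \ell(s)\le6\quad(2\le s\le m-2).\tag{7}$$

**Proof of Theorem 2.** By the Nielsen–Thurston classification [F-M, Chapter 13], the braid $\gamma$ is periodic, reducible or pseudo-Anosov.

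If it were periodic, a positive power of $\gamma^m$ would be a power of the full twist. All the numbers $\ell(s)$ would then be equal, contrary to (7).

Suppose it is reducible, and take the orbit of one curve of an invariant essential multicurve. The curves of this orbit are disjoint and surround equally many marked points, so they bound disjoint disks. The sets of marked points in these disks are permuted by an $m$-cycle. They are thus the residue classes of the labels modulo a divisor $q$ of $m$, with $1<q<m$.

The pure braid $\gamma^m$ preserves each disk. So the linking number of two strands starting in different disks depends only on the disks. The labels $1$ and $1+q$ lie in one disk, and the label $0$ lies in another. Hence $\ell(1)=\ell(1+q)$. Since $2\le1+q\le1+m/3\le m-2$, this contradicts (7).

So $\gamma$ is pseudo-Anosov. Its invariant measured foliations lift to the double cover branched over the marked points, and therefore $\varphi_{2g}$ is pseudo-Anosov. By Thurston's theorem, the interior of the mapping torus of a pseudo-Anosov class is hyperbolic (see [F-M, Theorem 13.4]). Here this interior is the complement of $K_g$. $\square$
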